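\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{Theorem}{\bf Theorem}
\newtheorem{lemma}[Theorem]{\bf Lemma}
\newtheorem{proposition}[Theorem]{\bf Proposition}
\newtheorem{theorem}[Theorem]{\bf Theorem}

\def\k{{\bf k}}
\newcommand{\cab}{{}^{(2)}\!}

\tikzset{rib/.style={double=black!25,double distance=6pt,line join=round},
bx/.style={draw,fill=white,inner sep=2pt,minimum size=13pt,font=\small},
starleft/.style={label={[inner sep=1pt]left:$*$}},
starbelow/.style={label={[inner sep=1pt]below:$*$}}}

\begin{document}

\title[The cabling theorem for the Drinfeld double]{A short proof of the
cabling theorem for the Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 16T05, 16S40, 46L37}

\begin{abstract}
For a finite-dimensional, semisimple and cosemisimple Hopf algebra $H$, De and
Kodiyalam identified the planar algebra of the Drinfeld double of $H$ with a
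fixed point subalgebra of the two-cabled planar algebra of $H^*$. We deduce
their theorem from one invariance identity and one tensor factorisation.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the main theorem of De and Kodiyalam
\cite{DeKdy2018}. It says that the embedding of the Drinfeld double of $H$ in
$H^* \rtimes H \rtimes H^*$ found in \cite{DeKdy2015} extends to an embedding
of planar algebras, and that the image consists of the fixed points of certain
annular operators. We give a shorter proof of the full statement.

We fix an algebraically closed field $\k$ of any characteristic, a semisimple
and cosemisimple Hopf algebra $H$ over $\k$ of finite dimension $n$, and
$\delta \in \k$ with $\delta^2 = n$. We write $D$ for the double, $P(D)$ for its
planar algebra of modulus $n$, and $P = P(H^*)$ for the planar algebra of $H^*$
of modulus $\delta$. The two-cabling of $P$ is denoted by $\cab P$.

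The proof in \cite{DeKdy2018}, which is the only one known to us, has three
parts. A morphism $\Psi : P(D) \to \cab P$ is obtained by checking the defining
relations one at a time. Its injectivity is proved by an induction which ends
with the explicit inversion of a map between fourfold tensor products. Its image
is found by recasting the fixed point condition as a commutant condition in a
larger box space, proving two commutation relations and estimating a dimension.

Two observations remove most of this work. The first is that the counit,
antipode and exchange relations all say that a certain vector in a $D$-module
is invariant. This can be tested on algebra generators, where it is almost
immediate. The second is that attaching one more box gives an isomorphism
$$
H^* \otimes P(D)_{k,+} \longrightarrow P_{2k,+},
$$
under which the annular operators act on the factor $H^*$ alone. Both
injectivity and the description of the image can be read off from this, so the
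induction, the inversion, the commutants and the estimate for the fixed space
are not needed.

Apart from standard facts on Hopf algebras, we assume only the basic results
of Kodiyalam and Sunder \cite{KdySnd2006} on the planar algebra of a single
Hopf algebra, which \cite{DeKdy2018} also assumes. We use no result of
\cite{DeKdy2015} or \cite{DeKdy2018}, but we keep several of their ideas: the
factorised form (\ref{psi}) of the map and its multiplicativity, the use of the
presentation, the checks of the trace and integral relations, and the
commutation identity (\ref{comm}). Our factorisation is similar in spirit to
that of an infinite crossed product in \cite{DeKdy2015}. Lemma \ref{rungs} is a
local form of the known description of $P$ by crossed products
\cite{Jjo2008,DeKdy2018}, and its relations are those of the Hopf spin chain of
Nill and Szlach\'anyi \cite{NllSzl1997}. The two observations are modelled on the
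Gauss law and on gauge fixing in lattice gauge theory; see \cite{Msb2017} for
the Hopf algebraic form of that theory.

\section{Preliminaries}

This section fixes conventions and lists the results that we quote.

\subsection{Semisimple and cosemisimple Hopf algebras}
We write $\Delta(x) = x_1 \otimes x_2$. By \cite{TngGlk1998,LrsRdf1988}, $n$ is
non-zero in $\k$ and $S^2 = id$, so that
$x_2Sx_1 = \epsilon(x)1 = (Sx_2)x_1$. There are two-sided integrals $h \in H$
and $p \in H^*$ with $\epsilon(h) = p(1) = 1$. They are fixed by $S$, they are
traces on $H^*$ and $H$ respectively, and $p(h) = 1/n$.

The Fourier transform $F : H \to H^*$ is the bijection given by
$(Fx)(y) = \delta p(xy)$. The usual identities $p(xy_2)Sy_1 = p(x_2y)x_1$ and
$p(xy_1)y_2 = p(x_1y)Sx_2$ for the integral say that, in the algebra $H^*$,
\begin{equation}\label{fourier}
Sf \cdot Fx = f(x_1)\,Fx_2 \quad\text{and}\quad Fx \cdot f = f(Sx_2)\,Fx_1 .
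\end{equation}
Crossed products are formed with the actions $x.f = f_2(x)f_1$ and
$f.x = f(x_2)x_1$.

\subsection{Planar algebras}
Our planar algebras \cite{Jns1999} have colours $(m,\pm)$, the sign being $+$
when the $*$-arc is white. Boxes are drawn with the $*$ on the left, and in a
product the first factor is on top. A box is said to \emph{point} in the
direction of its top. We number the boundary arcs of an $(m,+)$-box clockwise
modulo $2m$, giving the $*$-arc the number $0$. Thus even arcs are white and odd
arcs are black.

Let $R$ be a planar algebra. For $i$ odd and $u \in R_{2,+}$, or $i$ even and
$u \in R_{2,-}$, let $u^{[i]}$ be the operator on $R_{m,+}$ which attaches $u$,
pointing outwards, to the two strands that bound arc $i$. Then
$(uv)^{[i]} = u^{[i]}v^{[i]}$, and operators at distinct non-adjacent arcs
commute. For $0<i<m$, the operator $u^{[i]}$ is left multiplication by $u$
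placed on strands $i$ and $i+1$.

Let $B_m$ (resp.\ $W_m$) be the $(m,+)$-tangle consisting of $m$ strands which
cap off the white (resp.\ black) arcs. So $B_m$ is a black region with $m$ legs,
$B_2$ is the unit and $W_2$ is the cup-cap. We identify a tangle without boxes
with the element that it defines.

\subsection{The planar algebra of a Hopf algebra}
Let $K$ be a semisimple and cosemisimple Hopf algebra with $\dim K = d^2$ in
$\k$ and normalised integrals $h_K \in K$ and $p_K \in K^*$. The planar algebra
$P(K)$ of \cite{KdySnd2006} is generated by $(2,+)$-boxes labelled by elements
of $K$, subject to the following relations.
\begin{itemize}
\item[(L)] A box is linear in its label.
\item[(M)] A closed loop of either shading has value $d$.
\item[(U)] The box $1$ equals $B_2$.
\item[(I)] The box $h_K$ equals $d^{-1}W_2$.
\item[(T)] Closing the right strand of the box $a$ gives $d\,p_K(a)$ times a
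strand.
\item[(C)] $a^{[1]}B_1 = \epsilon(a)B_1$.
\item[(A)] $a^{[1]}B_2 = (Sa)^{[3]}B_2$.
\item[(E)] $(ba_1)^{[1]}a_2^{[3]}B_3 = b^{[1]}(Sa)^{[5]}B_3$.
\end{itemize}
Relation (A) says that a box may be turned round if $S$ is applied to its label.
In transcribing the pictures of \cite{KdySnd2006} we have used it to make all
boxes point outwards, and have chosen the external $*$ conveniently. Neither
affects the planar ideal generated. The case $b=1$ of (E) is drawn in Figure
\ref{fig:ymove}, and we call it the \emph{Y-move}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=0pt,scale=.9]
\draw[rib] (0,-1.1)--(0,0) (-.6,1.3)--(-.6,.35)--(0,0)--(.6,.35)--(.6,1.3);
\node[bx,starleft] at (0,-.6) {$a$};
\end{tikzpicture}
\qquad $=$ \qquad
\begin{tikzpicture}[baseline=0pt,scale=.9]
\draw[rib] (0,-1.1)--(0,0) (-.6,1.3)--(-.6,.35)--(0,0)--(.6,.35)--(.6,1.3);
\node[bx,starleft] at (-.6,.8) {$a_1$};
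\node[bx,starleft] at (.6,.8) {$a_2$};
\end{tikzpicture}
\caption{The Y-move}
\label{fig:ymove}
\end{figure}

We quote two facts from \cite{KdySnd2006}. The first is proved in \S 4 there,
and the second is its Lemma 16 (the cases $m \leq 2$ being part of the first).
\begin{itemize}
\item[(P1)] The labelling map $K \to P(K)_{2,+}$ is an algebra isomorphism,
$\dim P(K)_{0,\pm} = 1$, and $\dim P(K)_{m,+} = (\dim K)^{m-1}$ for $m \geq 1$.
\item[(P2)] If an $(m,+)$-tangle has $m-1$ internal boxes, all of colour
$(2,+)$, and each of its regions meets the external boundary, then it induces a
linear isomorphism $K^{\otimes (m-1)} \to P(K)_{m,+}$.
\end{itemize}

\subsection{Cabling}
The planar algebra $\cab P$ has spaces $(\cab P)_{k,\pm} = P_{2k,+}$, and a
tangle $T$ acts on it as the tangle $T^{(2)}$, obtained by doubling all strands,
acts on $P$. In particular, the one-step rotation
$(\cab P)_{k,+} \to (\cab P)_{k,-}$ is the rotation $\rho$ of $P_{2k,+}$ which
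takes arc $i$ to arc $i+2$.

Put $C_k = B_k^{(2)} \in P_{2k,+}$, and note that $\rho^{-1}C_k = W_k^{(2)}$. The
diagram $C_k$ consists of $k$ black ribbons, numbered $j = 0,\dots,k-1$, with
ribbon $j$ joining the arcs $4j-1$ and $4j+1$; see Figure \ref{fig:ck}. Sliding
a box along this ribbon and using (A) gives
\begin{equation}\label{slide}
f^{[4j+1]}C_k = (Sf)^{[4j-1]}C_k \qquad (f \in H^*).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[rib] (210:2.3)--(210:.6)--(150:.6)--(150:2.3)
(90:2.3)--(90:.6)--(30:.6)--(30:2.3)
(-30:2.3)--(-30:.6)--(-90:.6)--(-90:2.3);
\draw (0,0) circle (2.3);
\foreach \q in {-1,...,10} {\node at ({180-30*(\q)}:2.6) {\scriptsize $\q$};}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.85]
\draw[rib] (210:2.3)--(210:.6)--(150:.6)--(150:2.3)
(90:2.3)--(90:.6)--(30:.6)--(30:2.3)
(-30:2.3)--(-30:.6)--(-90:.6)--(-90:2.3)
(150:1.9)--(90:1.9) (30:1.9)--(-30:1.9);
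\draw (0,0) circle (2.3);
\foreach \q in {-1,...,10} {\node at ({180-30*(\q)}:2.6) {\scriptsize $\q$};}
\foreach \q in {210,90,-30} {\node[bx,rotate=\q] at (\q:1.08) {};}
\foreach \q in {120,0} {\node[bx,rotate=\q] at (\q:1.645) {};}
\end{tikzpicture}
\caption{The element $C_3$, and the tangle used in \S 4}
\label{fig:ck}
\end{figure}

\subsection{The Drinfeld double}
We take for $D$ the model denoted by $\tilde{D}(H)$ in \cite{DeKdy2018}. It is
the space $H^* \otimes H$ with
\begin{align*}
(f \otimes x)(g \otimes y) &= g_1(x_1)g_3(Sx_3)\, fg_2 \otimes yx_2,\\
\Delta(f \otimes x) &= (f_2 \otimes x_2) \otimes (f_1 \otimes x_1),
\end{align*}
and counit $f \otimes x \mapsto f(1)\epsilon(x)$. Note that
$f \otimes x = (f \otimes 1)(\epsilon \otimes x)$. This Hopf algebra is
semisimple and cosemisimple, with $h_D = p \otimes h$ and
$p_D(f \otimes x) = f(h)p(x)$; see \cite{Rdf1993}. We will not need a formula for
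its antipode.

\section{The planar algebra morphism}

In this section we prove the existence statement.

\begin{proposition}\label{morphism}
The map $\psi : D \to H^* \rtimes H \rtimes H^* \cong P_{4,+}$ given by
$$
\psi(f \otimes a) = f_1(Sa_1)\, f_3 \rtimes Sa_2 \rtimes f_2
$$
is the $(2,+)$-component of exactly one planar algebra morphism
$\Psi : P(D) \to \cab P$.
\end{proposition}

We first explain how $H$ sits in $P$. For $x \in H$, let $\hat{x} \in P_{2,-}$ be
the box $Fx$ turned anticlockwise through a right angle, so that it points to
the left. We call $\hat{x}$ a \emph{rung}, and for even $i$ we abbreviate
$\hat{x}^{[i]}$ to $x^{[i]}$.

\begin{lemma}\label{rungs}
Let $x \in H$ and $f \in H^*$.
\begin{itemize}
\item[(a)] Capping the bottom of $\hat{x}$ gives $\epsilon(x)$ times a strand,
and closing its right strand gives $\delta p(x)$ times a strand. The rung
$\hat{h}$ is $\delta^{-1}$ times the cup-cap.
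\item[(b)] On $P_{m,+}$ with $m \geq 2$ we have, for even $i$,
\begin{align}
x^{[i]}f^{[i-1]} &= f_2(x_1)\, f_1^{[i-1]}x_2^{[i]},\label{left}\\
x^{[i]}f^{[i+1]} &= f_1(Sx_2)\, f_2^{[i+1]}x_1^{[i]}.\label{right}
\end{align}
\item[(c)] The map $x \mapsto \hat{x}$ is a unital algebra homomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (A) and (T) the first scalar is
$\delta (Fx)(h) = \delta^2p(xh) = \epsilon(x)$, and by (C) the second is
$(Fx)(1) = \delta p(x)$. The last claim is (U), since $Fh = \delta^{-1}\epsilon$.

(b) The rung joins two black ribbons, and the box $f$ lies beneath it on one of
them. Push $f$ up through the junction by the Y-move. On the left ribbon this
leaves $f_1$ above the rung and changes the label $Fx$ to $Sf_2 \cdot Fx$, as in
Figure \ref{fig:push}. On the right ribbon it leaves $f_2$ above the rung and
changes the label to $Fx \cdot f_1$. Now apply (\ref{fourier}).

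(c) By (\ref{left}) and (a), the operator $x^{[2]}$ on $P_{2,+} = H^*$ takes
$f = f^{[1]}B_2$ to $f_2(x)f_1$. This is a left action of $H$. It remains to
note that $u \in P_{2,-}$ is determined by the operator $u^{[2]}$, because
$u^{[2]}W_2$ is a rotation of $u$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=-2pt,scale=.9]
\draw[rib] (0,-1.2)--(0,1.2) (2.8,-1.2)--(2.8,1.2) (0,0)--(2.8,0);
\node[bx,starbelow] at (1.4,0) {$Fx$};
\node[bx,starleft] at (0,-.7) {$f$};
\end{tikzpicture}
\qquad $=$ \qquad
\begin{tikzpicture}[baseline=-2pt,scale=.9]
\draw[rib] (0,-1.2)--(0,1.2) (2.8,-1.2)--(2.8,1.2) (0,0)--(2.8,0);
\node[bx,starbelow] at (1.4,0) {$Sf_2 \cdot Fx$};
\node[bx,starleft] at (0,.7) {$f_1$};
\end{tikzpicture}
\caption{Pushing a box past a rung}
\label{fig:push}
\end{figure}

Equations (\ref{left}) and (\ref{right}) are the commutation rules of the crossed
product. Hence $f \rtimes x \rtimes g \mapsto f^{[1]}x^{[2]}g^{[3]}1$ is an
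algebra map $H^* \rtimes H \rtimes H^* \to P_{4,+}$, and it is bijective by (P2).
This is the identification meant in Proposition \ref{morphism}. By (\ref{right}),
\begin{equation}\label{psi}
\psi(f \otimes a) = f_1(Sa_1)f_2(a_2)\, f_4^{[1]}f_3^{[3]}(Sa_3)^{[2]}1
= f_2^{[1]}f_1^{[3]}(Sa)^{[2]}1 .
\end{equation}

For $k \geq 1$ and $1 \leq j \leq k$, define operators on $P_{2k,+}$ by
\begin{align*}
\psi^j(f \otimes a) &= f_2^{[4j-3]}f_1^{[4j-1]}(Sa)^{[4j-2]},\\
\alpha_x &= x_1^{[0]}x_2^{[4]} \cdots x_k^{[4k-4]},\\
\beta_x &= x_1^{[2]}x_2^{[6]} \cdots x_k^{[4k-2]} = \rho\,\alpha_x\,\rho^{-1}.
\end{align*}
In terms of $\cab P$, the operator $\psi^j(z)$ attaches the $2$-box $\psi(z)$ at
the $j$-th black arc. The $\psi^j$ for different $j$ commute. Let
$$
V_k = \psi^1(D)\psi^2(D) \cdots \psi^{k-1}(D)\,C_k \subseteq P_{2k,+},
$$
where, here and below, such products denote linear spans. Thus $V_1 = \k C_1$.

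\begin{lemma}\label{fixed}
If $X \in V_k$ and $x \in H$, then $\alpha_x(X) = \epsilon(x)X$.
\end{lemma}

\begin{proof}
This holds for $X = C_k$ by Lemma \ref{rungs}(a), since the arcs
$0,4,\dots,4k-4$ of $C_k$ are capped off. So it is enough to show that $\alpha_x$
commutes with $\psi^j(f \otimes a)$ for $j<k$. With $i = 4j$, the only pairs of
adjacent arcs involved are $(i-4,i-3)$ and $(i-1,i)$, and the arcs $i-4$ and $i$
carry consecutive Sweedler factors of $x$. By (\ref{left}) and (\ref{right}),
\begin{equation}\label{comm}
\begin{split}
x_1^{[i-4]}x_2^{[i]}\, f_2^{[i-3]}f_1^{[i-1]}
&= f_2(x_3)f_3(Sx_2)\, f_4^{[i-3]}f_1^{[i-1]}\, x_1^{[i-4]}x_4^{[i]}\\
&= f_2^{[i-3]}f_1^{[i-1]}\, x_1^{[i-4]}x_2^{[i]},
\end{split}
\end{equation}
where the second step cancels $x_3Sx_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{morphism}]
Uniqueness holds because $P(D)$ is generated by its $(2,+)$-boxes. For existence
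we show that the elements $\psi(z)$ of $\cab P$ satisfy the relations of \S 2.3
with $K=D$ and $d=n$. Relations (L) and (U) are clear from (\ref{psi}), and (M)
holds since a doubled loop has value $\delta^2 = n$.

\smallskip\noindent
{\bf Multiplicativity}: By (\ref{psi}), $\psi$ is multiplicative on each of the
subalgebras $H^* \otimes 1$ and $\epsilon \otimes H$, and
$\psi(f \otimes a) = \psi(f \otimes 1)\psi(\epsilon \otimes a)$. By (\ref{left})
and (\ref{right}),
$$
(Sx)^{[2]}g_2^{[1]}g_1^{[3]} =
g_1(x_1)g_4(Sx_3)\, g_3^{[1]}g_2^{[3]}(Sx_2)^{[2]},
$$
which matches the rule for $(\epsilon \otimes x)(g \otimes 1)$ in $D$. So $\psi$
is an algebra map, and hence so is each $\psi^j$.

\smallskip\noindent
{\bf Relation T}: Close the fourth and then the third strand in (\ref{psi}). By
(T) in $P$ and Lemma \ref{rungs}(a), what remains is the box
$\delta f_1(h)\,\delta p(Sa)\,f_2 = nf(h)p(a)\,\epsilon$, as required.

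\smallskip\noindent
{\bf Relation I}: Since $p$ is a trace, Lemma \ref{rungs}(a) gives
$\psi(p \otimes h) = \delta^{-1}p_1^{[1]}p_2^{[3]}B_4$. The Y-move merges $p_1$ and
$p_2$ into one box $p$, which separates the upper legs of $B_4$ from the lower
legs. By (I) in $P$ we get $\psi(h_D) = n^{-1}W_2^{(2)}$.

\smallskip\noindent
{\bf Relations C, A and E}: We claim that for all $k \geq 1$ and $z \in D$,
\begin{equation}\label{gauss}
\psi^1(z_1)\psi^2(z_2) \cdots \psi^k(z_k)\,C_k = \epsilon(z)\,C_k .
\end{equation}
The $\psi^j$ are commuting representations, so the operator on the left is
multiplicative in $z$. We may therefore assume that $z = f \otimes 1$ or
$z = \epsilon \otimes Sx$.

For $z = f \otimes 1$ the operator is
$f_{2k}^{[1]}f_{2k-1}^{[3]} \cdots f_1^{[4k-1]}$. By (\ref{slide}), consecutive
Sweedler factors at the two ends of a ribbon cancel, in whichever order they
occur. This clears ribbons $1,\dots,k-1$ and then ribbon $0$, leaving $f(1)C_k$.

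For $z = \epsilon \otimes Sx$ the operator is $\beta_x = \rho\,\alpha_x\,\rho^{-1}$,
so by Lemma \ref{fixed} we need only see that $\rho^{-1}C_k = W_k^{(2)}$ lies in
$V_k$. But $W_k$ is obtained by attaching a cup-cap to each of the first $k-1$
legs of $B_k$. Hence, by Relation I,
$$
W_k^{(2)} = n^{k-1}\psi^1(h_D) \cdots \psi^{k-1}(h_D)\,C_k \in V_k .
$$

This proves (\ref{gauss}), whose case $k=1$ is (C). For $k \geq 2$, write
(\ref{gauss}) for $z_1$ and apply $\psi^k(Sz_2)$ to it. After cancelling
$(Sz_{k+1})z_k$ we have
$$
\psi^1(z_1) \cdots \psi^{k-1}(z_{k-1})\,C_k = \psi^k(Sz)\,C_k .
$$
The case $k=2$ is (A), and applying $\psi^1(b)$, for $b \in D$, to the case $k=3$
gives (E).
\end{proof}

\section{Injectivity and characterisation of the image}

Both remaining assertions come from the following factorisation.

\begin{proposition}\label{factor}
For every $k \geq 1$, the map
$$
\Theta : H^* \otimes P(D)_{k,+} \longrightarrow P_{2k,+}, \qquad
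\Theta(f \otimes X) = f^{[-1]}\Psi(X),
$$
is a linear isomorphism, and
$\alpha_x\Theta(f \otimes X) = f_2(x)\,\Theta(f_1 \otimes X)$ for all $x \in H$.
\end{proposition}

\begin{proof}
By (P2), $P(D)_{k,+}$ is spanned by the diagrams obtained by attaching a box to
each of the first $k-1$ legs of $B_k$. So $\Psi(P(D)_{k,+}) = V_k$. Of the arcs
$0,4,\dots,4k-4$, only $0$ is adjacent to $-1$. Thus (\ref{left}) and Lemma
\ref{fixed} give
$$
\alpha_x f^{[-1]}\Psi(X) = f_2(x_1)\,f_1^{[-1]}\alpha_{x_2}\Psi(X)
= f_2(x)\,f_1^{[-1]}\Psi(X).
$$

By (P1), the domain and the target of $\Theta$ both have dimension $n^{2k-1}$,
so it remains to prove surjectivity. For $0 \leq j \leq k-1$ let
$$
U_j = (H^*)^{[-1]}(H^*)^{[3]} \cdots (H^*)^{[4j-1]}\,C_k ,
$$
the span of the diagrams $C_k$ with a box on each of the ribbons $0,\dots,j$.
Put a box on every ribbon of $C_k$ and then attach rungs at the arcs
$2,6,\dots,4k-6$, as on the right in Figure \ref{fig:ck}. The resulting tangle
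has $2k-1$ boxes, and each of its regions meets the boundary (the central one
at arc $4k-2$). Since $x^{[4j-2]} = \psi^j(\epsilon \otimes Sx)$, it follows from
(P2) that
\begin{equation}\label{span}
P_{2k,+} = \psi^1(D) \cdots \psi^{k-1}(D)\,U_{k-1}.
\end{equation}
A box on ribbon $j \geq 1$ can be traded for one on ribbon $j-1$, because
$$
f^{[4j-1]} = (f_2Sf_3)^{[4j-3]}f_1^{[4j-1]} =
\psi^j(f_1 \otimes 1)\,(Sf_2)^{[4j-3]}.
$$
The operators at arc $4j-3$ preserve $U_{j-1}$ by (\ref{slide}), and so
$U_j \subseteq \psi^j(D)U_{j-1}$. As the $\psi^j(D)$ are commuting algebras, we may
therefore replace $U_{k-1}$ by $U_0$ in (\ref{span}). Finally, the operators at
arc $-1$ commute with $\psi^1,\dots,\psi^{k-1}$. Hence
$P_{2k,+} = (H^*)^{[-1]}V_k$, which is the image of $\Theta$.
\end{proof}

\section{The main theorem}

We can now recover the theorem of \cite{DeKdy2018}. The operators $\alpha_h$ and
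$\beta_h$ are the two annular operators pictured there: each lays the boxes
$Fh_1,\dots,Fh_k$ in order across every second white arc. It does not matter
which of these $k$ arcs receives $Fh_1$, since $h$ is a trace on $H^*$.

\begin{theorem}[De--Kodiyalam]\label{main}
Let $H$ be a finite-dimensional, semisimple and cosemisimple Hopf algebra over
$\k$, with Drinfeld double $D$. The map
$f \otimes a \mapsto f_1(Sa_1)\, f_3 \rtimes Sa_2 \rtimes f_2$ has a unique
extension to a planar algebra morphism $\Psi : P(D) \to \cab P(H^*)$. This
morphism is injective, and its image $Q$ is given by
$Q_{0,\pm} = P(H^*)_{0,+}$ and, for $k \geq 1$,
\begin{align*}
Q_{k,+} &= \{X \in P(H^*)_{2k,+} : \alpha_h(X) = X\},\\
Q_{k,-} &= \{X \in P(H^*)_{2k,+} : \beta_h(X) = X\}.
\end{align*}
\end{theorem}

\begin{proof}
Proposition \ref{morphism} gives existence and uniqueness. In the colours
$(0,\pm)$, $\Psi$ is a unital map of one-dimensional algebras. Let $k \geq 1$. On
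$P(D)_{k,+}$ we have $\Psi(X) = \Theta(\epsilon \otimes X)$, so $\Psi$ is injective
there by Proposition \ref{factor}. Since $f_2(h)f_1 = f(h)\epsilon$, the same
proposition gives
$$
\alpha_h\Theta(f \otimes X) = f(h)\,\Psi(X).
$$
As $\Theta$ is onto, $\alpha_h$ is a projection of $P_{2k,+}$ onto $Q_{k,+}$. The
statements for the colour $(k,-)$ follow by rotation: $\Psi$ commutes with the
invertible one-step rotation, so it is injective in this colour with
$Q_{k,-} = \rho\,Q_{k,+}$, while $\beta_h = \rho\,\alpha_h\,\rho^{-1}$.
\end{proof}

The proof gives slightly more than the theorem. Proposition \ref{factor}
determines the whole action $\alpha$, and not just its fixed points: it exhibits
$P(H^*)_{2k,+}$ as a multiple of the $H$-module $H^*$, with multiplicity space
$P(D)_{k,+}$.

\end{document}
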